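\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathtools,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Arg}{Arg}

\title[Muckenhoupt weights and inner functions]{Muckenhoupt weights and singular values of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the composition $w\circ v$ of a weight $w$ on the unit circle with a nonconstant inner function $v$ is in the Muckenhoupt class $A_p$, $1<p<\infty$, if and only if $w\in A_p$ and the product of Poisson integrals
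$$
    P[w](z)\,P[w^{-1/(p-1)}](z)^{p-1}
$$
is bounded on the union of the segments that join the origin to the singular values of $v$. It follows that, for $p\neq2$, an inner function preserves $A_p$ exactly when it is one-component. This solves a problem of Grudsky and Shargorodsky. We also characterize the invertibility of the Toeplitz operator $T_{a\circ v}$ on $H^p$ for every bounded symbol $a$, and we compute its spectrum when $a$ is piecewise continuous.
\end{abstract}

\maketitle

\section{Introduction}

The effect of an analytic self-map of the unit disk $\D$ on boundary integrals has been studied since the work of L\"owner \cite{Lowner} and Littlewood \cite{Littlewood} in the 1920s. For a nonconstant inner function $v$, their inequalities become identities. Indeed, the boundary function of $v$ on the unit circle $\T$ carries harmonic measure at $z$ to harmonic measure at $v(z)$; see \cite{Nordgren}. Composition with $v$ therefore preserves every $L^p(\T)$, and it commutes with harmonic conjugation up to an additive constant. One may then expect it to preserve the weights for which conjugation is bounded. By the theorem of Hunt, Muckenhoupt, and Wheeden \cite{HMW}, conjugation is bounded on $L^p(w)$, $1<p<\infty$, precisely when $w$ is in the Muckenhoupt class $A_p$, that is, when
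$$
    [w]_p=\sup_{I\subset\T}\ \frac1{m(I)}\int_I w\,dm\,
    \left(\frac1{m(I)}\int_I w^{-1/(p-1)}\,dm\right)^{p-1}<\infty.
$$
Here $m$ is normalized Lebesgue measure and $I$ runs through the arcs of $\T$. The implication in question is thus
\begin{equation}\label{e:implication}
    w\in A_p\quad\Longrightarrow\quad w\circ v\in A_p.
\end{equation}
In view of Simonenko's factorization theorem \cite{Simonenko}, it determines whether the invertibility of a Toeplitz operator $T_a$ on the Hardy space $H^p$ passes to $T_{a\circ v}$. Substitutions of this kind are a standard way to reach strongly oscillating symbols from simple ones \cite{GS-2013}.

For $p=2$, the implication holds for every $v$. The Helson--Szeg\H{o} theorem \cite{HS} states that $w\in A_2$ if and only if $\log w=f+\tilde g$ with real-valued $f,g\in L^\infty(\T)$ and $\norm{g}_\infty<\pi/2$, and this representation survives composition. For general $p$, it is also immediate that $w\circ v\in A_p$ whenever the function
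\begin{equation}\label{e:Q}
    Q_pw(z)=P[w](z)\,P[w^{-1/(p-1)}](z)^{p-1},\qquad z\in\D,
\end{equation}
is bounded, where $P[\,\cdot\,]$ denotes the Poisson integral. This is the invariant $A_p$ condition; see \cite{Isralowitz,TVZ} for conditions of this type. It is equivalent to $A_p$ only when $p=2$.

B\"ottcher and Grudsky \cite{BG} discovered that \eqref{e:implication} can fail for each $p\neq2$. The reverse implication, on the other hand, is always true; see \cite{BG,GS-2013}.

Grudsky and Shargorodsky \cite{GS-2008} later found a positive result for the Blaschke products
\begin{equation}\label{e:B}
    B(z)=\prod_{k=1}^\infty\frac{r_k-z}{1-r_kz},\qquad
    0<r_1\leq r_2\leq\dots<1,\quad \sum_k(1-r_k)<\infty.
\end{equation}
They proved that \eqref{e:implication} holds with $v=B$ for all $1<p<\infty$ provided that
\begin{equation}\label{e:GS}
    \inf_k\frac{1-r_{k+1}}{1-r_k}>0,
\end{equation}
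and they used this to test the sharpness of geometric conditions for a point to lie in the essential spectrum of a Toeplitz operator.

These results lead to the problem, raised in the survey \cite{GS-2013}, of describing the inner functions for which \eqref{e:implication} holds. A more demanding version asks for all pairs $(w,v)$ such that $w\circ v\in A_p$. To our knowledge, no necessary and sufficient condition was previously available, even for the products \eqref{e:B}.

We solve both versions. The answer involves the set $S(v)$ of singular values of $v$, which is the closure in $\D$ of the set of its critical and asymptotic values. Our main result, Theorem~\ref{thm:main}, states that for every weight $w$, every nonconstant inner function $v$, and $1<p<\infty$,
\begin{equation}\label{e:main}
    w\circ v\in A_p\quad\Longleftrightarrow\quad
    w\in A_p\ \text{ and }\ \sup_{s\in S(v),\ 0\leq r\leq1}Q_pw(rs)<\infty.
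\end{equation}
An equivalent condition is that the weights $w\circ\phi_s$, $s\in S(v)\cup\{0\}$, belong to $A_p$ uniformly, where
$$
    \phi_s(z)=\frac{z+s}{1+\bar sz}.
$$
As far as $A_p$ is concerned, an arbitrary inner function thus behaves like the family of conformal automorphisms attached to its singular values. The segments in \eqref{e:main} cannot be replaced by their endpoints; see Example~\ref{ex:covering}.

Recall that $v$ is called one-component if the set $\{z\in\D:|v(z)|<\epsilon\}$ is connected for some $0<\epsilon<1$. This class was introduced by Cohn \cite{Cohn} and plays a central role in the theory of model spaces \cite{Aleksandrov}. It was recently characterized by the existence of bounded symbols for truncated Toeplitz operators \cite{Looi}; see also \cite{Ma}. In Theorem~\ref{thm:one-component} we deduce from \eqref{e:main} that, for each fixed $1\leq p\leq\infty$ with $p\neq2$,
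$$
    \eqref{e:implication}\text{ holds for all }w
    \quad\Longleftrightarrow\quad v\text{ is one-component}.
$$
For the products \eqref{e:B}, this is an explicit condition on the zeros, and it is strictly weaker than \eqref{e:GS}; see Corollary~\ref{cor:Blaschke} and Example~\ref{ex:clusters}.

We then turn to Toeplitz operators. Theorem~\ref{thm:Toeplitz} shows that $T_{a\circ v}$ is invertible on $H^p$ if and only if the operators $T_{a\circ\phi_s}$, $s\in S(v)\cup\{0\}$, are uniformly invertible there. For piecewise continuous $a$ and arbitrary $v$, this leads to the formula
$$
    \spec_p T_{a\circ v}=\spec_p T_a\ \cup
    \bigcup_{t\in\overline{S(v)}\cap\T}\mathcal L_p\bigl(a(t^-),a(t^+)\bigr)
$$
for the spectrum on $H^p$, in which $\mathcal L_p(\alpha,\beta)$ is a closed lens with vertices $\alpha$ and $\beta$; see Theorem~\ref{thm:PC}.

The proof of necessity compares the boundary distribution of $v$ with that of an automorphism. On the whole circle the two agree, but the $A_p$ condition requires a localized comparison. A first-moment identity shows that the comparison can be localized at every point where the hyperbolic derivative of $v$ is at most $1/2$, and the images of such points approach every singular value. The proof of sufficiency rests on a dichotomy. Given an arc, consider the value of $v$ at the point of $\D$ that lies above it. Either this value is hyperbolically close to one of the segments in \eqref{e:main}, and then $Q_pw$ controls the averages over the arc, or a branch of $v^{-1}$ extends univalently across $\T$, and then $v$ has bounded distortion on the arc.

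Section~\ref{sec:prelim} fixes the notation and lists the known results that we use. The necessary conditions are derived in Section~\ref{sec:necessary}, and the proof of \eqref{e:main} is completed in Section~\ref{sec:sufficient}. Section~\ref{sec:one-component} deals with one-component functions and Section~\ref{sec:Toeplitz} with Toeplitz operators.

\section{Preliminaries}\label{sec:prelim}

All inner functions are assumed to be nonconstant, and functions in Hardy spaces are identified with their boundary values. We write $H^p_0$ for the functions in $H^p$ that vanish at the origin, and we refer to \cite{Garnett} for standard facts on these spaces. Unless stated otherwise, $1<p<\infty$ and $p'=p/(p-1)$. The open Euclidean disk with center $z$ and radius $r$ is $D(z,r)$. The circle $\T$ counts as an arc, and $F_I$ is the average of $F$ over an arc $I$.

The Poisson kernel and the Poisson integral are
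$$
    P_z(\zeta)=\frac{1-|z|^2}{|\zeta-z|^2},\qquad P[F](z)=\int_\T FP_z\,dm.
$$
If $v$ is inner and $F$ is nonnegative and measurable, then
\begin{equation}\label{e:Lowner}
    P[F\circ v](z)=P[F](v(z)),\qquad z\in\D;
\end{equation}
see \cite{Nordgren}. In particular, $E\subset\T$ is a null set if and only if $v^{-1}(E)$ is, so compositions with $v$ are well defined almost everywhere. If $h\in H^p$, then $h\circ v\in H^p$, and its boundary function is the composition of the boundary functions.

A weight is a measurable function $w$ on $\T$ with $0<w<\infty$ a.e. When $p$ is understood, we put $w^*=w^{-1/(p-1)}$, so that
\begin{equation}\label{e:duality}
    1\leq[w]_p=\sup_I w_I\,(w^*_I)^{p-1}=[w^*]_{p'}^{p-1}.
\end{equation}
The class $A_1$ consists of the weights with $w_I\leq C\essinf_I w$ for all arcs $I$. The classes $A_p$ increase with $p$, and $A_\infty$ is their union. For $t\in\T$, the weight $|\zeta-t|^\beta$ is in $A_p$ if and only if $-1<\beta<p-1$, and it is in $A_1$ if $-1<\beta\leq0$.

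If $\psi$ is an automorphism of $\D$, then a change of variables gives
\begin{equation}\label{e:change}
    (F\circ\psi)_I\leq\frac{\sup_I|\psi'|}{\inf_I|\psi'|}\,F_{\psi(I)},\qquad F\geq0,
\end{equation}
and hence
\begin{equation}\label{e:automorphism}
    [w\circ\psi]_p\leq\left(\frac{1+|\psi(0)|}{1-|\psi(0)|}\right)^{2p}[w]_p.
\end{equation}
Note that $\phi_s(0)=s$ and $\phi_s^{-1}=\phi_{-s}$.

Let $R$ be the Riesz projection, which deletes the Fourier coefficients of negative index. For an integrable weight $w$, let $N_p(w)\leq\infty$ be the least constant $N$ such that
$$
    \int_\T|Rf|^pw\,dm\leq N^p\int_\T|f|^pw\,dm
$$
for all trigonometric polynomials $f$. We use the theorem of \cite{HMW} in the following form: $N_p(w)$ is finite if and only if $[w]_p$ is, each of these numbers has an upper bound that depends only on $p$ and on an upper bound for the other, and in this case the inequality holds for every $f\in L^p(w)$.

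A point $s\in\D$ is a regular value of $v$ if it lies in an open disk $U\subset\D$ such that $v$ maps each component of $v^{-1}(U)$ conformally onto $U$. The remaining points of $\D$ form the set $S(v)$ of singular values. Over the regular values, $v$ is a covering map. Therefore, if $U\subset\D\setminus S(v)$ is a simply connected domain and $v(z)\in U$, then there is an inverse branch through $z$, that is, a univalent function $g\colon U\to\D$ with $v\circ g=\mathrm{id}$ and $g(v(z))=z$. It is classical that $S(v)$ is the closure in $\D$ of the set of critical and asymptotic values of $v$.

We associate two further sets with $v$:
$$
    \Sigma(v)=\D\cap\overline{\{rs:s\in S(v)\cup\{0\},\ 0\leq r\leq1\}},
    \qquad \Lambda(v)=\T\cap\overline{S(v)}.
$$
The set $\Sigma(v)$ is starlike with respect to the origin, it contains the radius $[0,t[$ for each $t\in\Lambda(v)$, and $\T\cap\overline{\Sigma(v)}=\Lambda(v)$. Ivrii and Urba\'nski \cite[Section~7]{IU} proved that an inner function is one-component if and only if its singular values lie in a compact subset of $\D$. In our notation,
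\begin{equation}\label{e:IU}
    v\text{ is one-component}\quad\Longleftrightarrow\quad\Lambda(v)=\emptyset.
\end{equation}
Lastly, the hyperbolic derivative of $v$ is
$$
    \eta_v(z)=\frac{(1-|z|^2)|v'(z)|}{1-|v(z)|^2}.
$$

\section{Necessary conditions}\label{sec:necessary}

Singular values can be detected by the hyperbolic derivative. The proof is a standard path-lifting argument, a version of which appears in \cite[Lemma~2.2]{Looi}.

\begin{lem}\label{lem:singular}
Let $v$ be inner and $s\in S(v)$. Then there are points $c_n\in\D$ such that $\eta_v(c_n)\leq1/2$ and $v(c_n)\to s$.
\end{lem}

\begin{proof}
If not, then $\eta_v>1/2$ on $v^{-1}(U)$ for some open disk $U\subset\D$ containing $s$. In particular, $v'$ has no zeros in $v^{-1}(U)$. Fix $z\in v^{-1}(U)$ and a piecewise smooth path $\gamma\colon[0,1]\to U$ starting at $v(z)$. Suppose that the local inverse of $v$ at $z$ has been continued along $\gamma|_{[0,\tau[}$. The lifted path has hyperbolic length at most twice that of $\gamma$. Since the hyperbolic metric is complete, it converges to a point of $\D$. This point is mapped to $\gamma(\tau)$, so $v$ is locally invertible there, and the continuation proceeds.

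The monodromy theorem now gives an inverse branch $g\colon U\to\D$ through $z$. The connected set $g(U)$ is open. It is also closed in $v^{-1}(U)$, being the set of fixed points of $g\circ v$. Hence it is the component of $v^{-1}(U)$ that contains $z$. As $z$ was arbitrary, $s$ is a regular value, a contradiction.
\end{proof}

An inner function $u$ with $u(0)=0$ is uniformly distributed on $\T$. The next lemma says that, if $|u'(0)|\leq1/2$, then this remains true up to constants when the part of the circle near any one point is suppressed. The identity \eqref{e:moment} in its proof is the well-known formula for the first moments of the Aleksandrov--Clark measures; see \cite[Chapter~9]{CMR}.

\begin{lem}\label{lem:distribution}
Let $u$ be inner with $u(0)=0$, and let $c\in\D$ and $q\geq0$. Suppose that $c=0$ or $|u'(0)|\leq1/2$. Then, for every nonnegative $F\in L^1(\T)$,
\begin{equation}\label{e:distribution}
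    2^{-q-3}\int_\T F\,dm\leq\int_\T F(u(\zeta))\,|1+\bar c\zeta|^q\,dm(\zeta)
    \leq2^q\int_\T F\,dm.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:Lowner}, composition with $u$ preserves integrals and is an isometry of $L^1(\T)$. This gives the upper bound. We claim that
\begin{equation}\label{e:moment}
    \int_\T F(u(\zeta))\,\bar\zeta\,dm(\zeta)=u'(0)\int_\T F(\zeta)\,\bar\zeta\,dm(\zeta).
\end{equation}
For $F(\zeta)=\zeta^n$, both sides equal $u'(0)$ if $n=1$ and vanish for all other integers $n$. The claim follows by density. For $F\geq0$, we deduce that
\begin{align*}
    \int_\T F(u(\zeta))\,|1+\bar c\zeta|^2\,dm(\zeta)
    &\geq\bigl(1+|c|^2-2|c||u'(0)|\bigr)\int_\T F\,dm\\
    &\geq\bigl(1+|c|^2-|c|\bigr)\int_\T F\,dm\geq\frac34\int_\T F\,dm.
\end{align*}
Next,
$$
    x^q\geq2^{-q-2}\left(x^2-\tfrac14\right),\qquad 0<x\leq2,
$$
because the right-hand side is nonpositive for $x\leq1/2$ and never exceeds $2^{-q}$. Taking $x=|1+\bar c\zeta|$, multiplying by $F(u(\zeta))$, and integrating, we obtain the lower bound.
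\end{proof}

We also need an intertwining relation. In $H^2$, it underlies the unitary equivalence of $T_{a\circ\theta}$ with a direct sum of copies of $T_a$; see \cite{Cowen}.

\begin{lem}\label{lem:intertwining}
Let $\theta$ be inner, and let $k\in H^\infty$ satisfy $\theta\bar k\in H^\infty_0$. Then
$$
    R\bigl(k\,(f\circ\theta)\bigr)=k\,\bigl((Rf)\circ\theta\bigr),\qquad f\in L^p(\T).
$$
\end{lem}

\begin{proof}
We have $k\theta^n\in H^\infty$ for $n\geq0$, while the complex conjugate of $k\theta^{-n}$ is in $H^\infty_0$ for $n\geq1$. This proves the identity for trigonometric polynomials, and both sides are bounded operators on $L^p(\T)$.
\end{proof}

The two preceding lemmas allow us to compare $v$ with an automorphism.

\begin{prop}\label{prop:comparison}
Let $2\leq p<\infty$, let $v$ be inner, and let $w$ be a weight with $w\circ v\in A_p$. Suppose that $c=0$ or $\eta_v(c)\leq1/2$, and put $s=v(c)$. Then $w\circ\phi_s$ is integrable and
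$$
    N_p(w\circ\phi_s)\leq4N_p(w\circ v).
$$
\end{prop}

\begin{proof}
Write $W=w\circ\phi_s$. By \eqref{e:Lowner},
$$
    \int_\T W\,dm=P[w](s)=P[w\circ v](c)<\infty.
$$
Set
$$
    \theta=\phi_{-s}\circ v,\qquad u=\theta\circ\phi_c,\qquad k(z)=\frac1{1-\bar cz}.
$$
Then $w\circ v=W\circ\theta$, $u(0)=\theta(c)=0$, and $|u'(0)|=\eta_v(c)$. On the circle,
$$
    \theta(\zeta)\overline{k(\zeta)}=\frac{\zeta\theta(\zeta)}{\zeta-c},
$$
which belongs to $H^\infty_0$. Let $f$ be a trigonometric polynomial. Applying the weighted inequality for $R$ to the bounded function $k\,(f\circ\theta)$ and using Lemma~\ref{lem:intertwining}, we get
\begin{equation}\label{e:tested}
    \int_\T|k|^p\,\bigl((|Rf|^pW)\circ\theta\bigr)\,dm
    \leq N_p(w\circ v)^p\int_\T|k|^p\,\bigl((|f|^pW)\circ\theta\bigr)\,dm.
\end{equation}
Since
$$
    k(\phi_c(\zeta))=\frac{1+\bar c\zeta}{1-|c|^2}\quad\text{and}\quad
    |\phi_c'(\zeta)|=\frac{1-|c|^2}{|1+\bar c\zeta|^2},
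$$
a change of variables shows that, for $F\geq0$,
$$
    \int_\T|k|^p\,(F\circ\theta)\,dm
    =(1-|c|^2)^{1-p}\int_\T F(u(\zeta))\,|1+\bar c\zeta|^{p-2}\,dm(\zeta).
$$
We insert this in both sides of \eqref{e:tested} and apply Lemma~\ref{lem:distribution} with $q=p-2$. The result is
$$
    2^{-p-1}\int_\T|Rf|^pW\,dm\leq2^{p-2}N_p(w\circ v)^p\int_\T|f|^pW\,dm,
$$
and $2^{2p-1}\leq4^p$.
\end{proof}

It remains to pass from the automorphisms $\phi_s$ to the function $Q_pw$ defined in \eqref{e:Q}. Seen from a point of the segment $[0,s]$, the conditions $w\in A_p$ and $w\circ\phi_s\in A_p$ control two overlapping arcs that cover the circle.

\begin{lem}\label{lem:segment}
Let $w\in A_p$ and $s\in\D$. Then
$$
    Q_pw(z)\leq216^p\,[w]_p\,[w\circ\phi_s]_p,\qquad z\in[0,s].
$$
\end{lem}

\begin{proof}
Write $s=\rho\xi$ and $z=r\xi$, where $\xi\in\T$ and $0\leq r\leq\rho<1$. With $\tau=(\rho-r)/(1-r\rho)$, put
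$$
    W=w\circ\phi_{r\xi}=(w\circ\phi_s)\circ\phi_{-\tau\xi}.
$$
Consider the arcs $J_\pm=\{\zeta\in\T:\pm\Re(\bar\xi\zeta)\geq-1/2\}$ and the numbers
$$
    a_\pm=\int_{J_\pm}W\,dm,\qquad b_\pm=\Bigl(\int_{J_\pm}W^*\,dm\Bigr)^{p-1}.
$$
For $0\leq x<1$ and $\zeta\in J_\pm$, we have $3/4\leq|1\pm x\bar\xi\zeta|^2\leq4$. Hence $|\phi_{r\xi}'|$ varies by a factor less than $6$ on $J_+$, and so does $|\phi_{-\tau\xi}'|$ on $J_-$. By \eqref{e:change},
$$
    a_+b_+\leq6^p[w]_p,\qquad a_-b_-\leq6^p[w\circ\phi_s]_p.
$$
Since $m(J_+\cap J_-)=1/3$, H\"older's inequality on this intersection shows that $a_+b_-$ and $a_-b_+$ are at least $3^{-p}$. Their product is $(a_+b_+)(a_-b_-)$, so each of them is at most $108^p[w]_p[w\circ\phi_s]_p$. The same bound holds for $a_+b_+$ and $a_-b_-$. Finally, $J_+\cup J_-=\T$, and so \eqref{e:Lowner} gives
\[
    Q_pw(z)=\int_\T W\,dm\,\Bigl(\int_\T W^*\,dm\Bigr)^{p-1}
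    \leq2^p\max\{a_+,a_-\}\max\{b_+,b_-\}.\qedhere
\]
\end{proof}

\section{Sufficiency and the main result}\label{sec:sufficient}

The following lemma bounds the distribution of $v$ on an arc from above. For one-component functions, inverse branches that extend across the circle are also used in \cite{IU}. Here the singular values may accumulate anywhere on $\T$.

\begin{lem}\label{lem:dichotomy}
There is an absolute constant $C_0$ with the following property. Let $v$ be inner, and let $X\subset\D$ be starlike with respect to the origin and contain $S(v)\cup\{v(0)\}$. Then, for each arc $I$, at least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is $y\in X$ such that $(F\circ v)_I\leq C_0P[F](y)$ for all measurable $F\geq0$.
\item There is an arc $J$ such that $(F\circ v)_I\leq C_0F_J$ for all measurable $F\geq0$.
\end{enumerate}
Consequently, every weight $w$ satisfies
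\begin{equation}\label{e:upper}
    [w\circ v]_p\leq C_0^p\max\Bigl\{[w]_p,\ \sup_{y\in X}Q_pw(y)\Bigr\}.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=m(I)$, let $\zeta_I$ be the midpoint of $I$, and put $z_I=(1-\ell)\zeta_I$. (If $I=\T$, then $z_I=0$.) We have
\begin{equation}\label{e:arc}
    |\zeta-z_I|\leq(1+\pi)\ell,\qquad\zeta\in I.
\end{equation}
Write $b=v(z_I)=(1-\delta)\xi$ with $0<\delta\leq1$ and $\xi\in\T$. Set $L=500$ and $\Delta=D(\xi,L\delta)$.

Suppose first that there is a point $x\in X\cap\Delta$. Let $y=x$ if $|x|\leq1-\delta$, and let $y=(1-\delta)x/|x|$ otherwise. Then $y\in X$, $|y|\leq|b|$, and $|y-b|\leq(L+2)\delta$. As $|\zeta-b|\geq\delta$ on $\T$, we have $|\zeta-y|\leq(L+3)|\zeta-b|$ there, and therefore $P_b\leq(L+3)^2P_y$. By \eqref{e:arc}, $\ell^{-1}\leq(1+\pi)^2P_{z_I}$ on $I$. Using \eqref{e:Lowner}, we conclude that
$$
    (F\circ v)_I\leq(1+\pi)^2P[F](b)\leq(1+\pi)^2(L+3)^2P[F](y),
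$$
which is (a).

Suppose now that $X\cap\Delta=\emptyset$. The convex domain $U=\Delta\cap\D$ contains $b$ and no singular value, so there is an inverse branch $g\colon U\to\D$ with $g(b)=z_I$. It has no zeros, since $v(0)\notin U$. Moreover, $|g(\omega)|\to1$ as $|\omega|\to1$, because $v$ maps compact subsets of $\D$ to compact subsets of $\D$. If $\omega\in\Delta$ and $|\omega|>1$, then
$$
    |1/\bar\omega-\xi|=|\omega-\xi|/|\omega|<L\delta,
$$
so $1/\bar\omega\in U$. The reflection principle, applied to a branch of $\log g$, thus extends $g$ analytically to $\Delta$, with $g(\omega)=1/\overline{g(1/\bar\omega)}$ for $|\omega|>1$.

The extension maps $U$ injectively into $\D$, $\Delta\setminus\overline\D$ injectively into $\C\setminus\overline\D$, and $\Delta\cap\T$ into $\T$. It is univalent on $\Delta$. Indeed, if two distinct points had the same image, then the images of disjoint neighborhoods of these points would share an open set, and hence a point outside $\T$. The inverse of $g$ is analytic on $g(\Delta)$ and agrees with $v$ on $g(\Delta)\cap\D=g(U)$. Therefore the boundary values of $v$ satisfy
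\begin{equation}\label{e:boundary-inverse}
    v(g(\omega))=\omega,\qquad\omega\in\Delta\cap\T.
\end{equation}

Let $\lambda=|g'(\xi)|$ and $\Delta'=D(\xi,L\delta/2)$. Koebe's distortion and one-quarter theorems \cite[Section~1.3]{Pommerenke} give
\begin{equation}\label{e:Koebe}
    \tfrac4{27}\lambda\leq|g'|\leq12\lambda\ \text{ on }\Delta',\qquad
    g(\Delta')\supset D\bigl(g(\xi),L\lambda\delta/8\bigr).
\end{equation}
By the one-quarter theorem again, $g(D(b,\delta))$ contains $D(z_I,\delta|g'(b)|/4)$, and the former set lies in $\D$. Since $\ell=1-|z_I|$ and $|g(\xi)|=1$, it follows that
\begin{equation}\label{e:scale}
    \tfrac1{27}\lambda\delta\leq\ell\leq|z_I-g(\xi)|=|g(b)-g(\xi)|\leq12\lambda\delta.
\end{equation}
By \eqref{e:arc} and \eqref{e:scale}, every $\zeta\in I$ satisfies
$$
    |\zeta-g(\xi)|\leq12(2+\pi)\lambda\delta<62\lambda\delta<L\lambda\delta/8.
$$
Hence $I\subset g(J)$, where $J=\Delta'\cap\T$ is an arc with $m(J)\leq L\delta/4$. Combining \eqref{e:boundary-inverse}, \eqref{e:Koebe}, and \eqref{e:scale}, we obtain
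$$
    (F\circ v)_I\leq\frac1\ell\int_JF|g'|\,dm
    \leq\frac{27}{\lambda\delta}\cdot12\lambda\cdot\frac{L\delta}4\,F_J=81L\,F_J,
$$
which is (b).

Neither $y$ nor $J$ depends on $F$, so \eqref{e:upper} follows by taking $F=w$ and $F=w^*$.
\end{proof}

The description of the pairs $(w,v)$ can now be assembled.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, let $v$ be an inner function, and let $w$ be a weight. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w\circ v\in A_p$;
\item $\sup\{[w\circ\phi_s]_p:s\in S(v)\cup\{0\}\}<\infty$;
\item $w\in A_p$ and $\sup\{Q_pw(z):z\in\Sigma(v)\}<\infty$;
\item $\sup\{[w\circ\phi_z]_p:z\in\Sigma(v)\}<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). To prove (ii), we may suppose by \eqref{e:duality} that $p\geq2$. Proposition~\ref{prop:comparison} and the Hunt--Muckenhoupt--Wheeden theorem give a constant $K$, depending only on $p$ and $[w\circ v]_p$, such that
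$$
    [w\circ\phi_{v(c)}]_p\leq K\qquad\text{if }c=0\text{ or }\eta_v(c)\leq1/2.
$$
The case $c=0$ and \eqref{e:automorphism} show that $w\in A_p$. Given $s\in S(v)$, choose $c_n$ as in Lemma~\ref{lem:singular}. Then
$$
    w\circ\phi_s=(w\circ\phi_{v(c_n)})\circ\psi_n,\qquad\psi_n=\phi_{-v(c_n)}\circ\phi_s,
$$
and $\psi_n(0)\to0$. By \eqref{e:automorphism}, $[w\circ\phi_s]_p\leq K$, which proves (ii).

If (ii) holds, then $w=w\circ\phi_0\in A_p$, so $Q_pw$ is continuous in $\D$. Thus (iii) follows from Lemma~\ref{lem:segment}.

Assume (iii). The continuous function $Q_pw$ is bounded on the starlike set $X=\Sigma(v)\cup[0,v(0)]$, and \eqref{e:upper} gives (i). For $z\in\Sigma(v)$, the inner function $\phi_z$ has no singular values and maps $0$ to $z$. Applying \eqref{e:upper} to it with $X=\Sigma(v)$, we obtain (iv). Finally, (iv) contains (ii).
\end{proof}

Since $Q_pw$ is continuous when $w\in A_p$, the equivalence of (i) and (iii) is \eqref{e:main}. For power weights, the criterion depends only on $\Lambda(v)$.

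\begin{cor}\label{cor:power}
Let $v$ be inner, $t\in\T$, and $\beta\in\R$. Then
$$
    |v-t|^\beta\in A_p\quad\Longleftrightarrow\quad
    \begin{cases}
        -1<\beta<p-1, & \text{if }t\notin\Lambda(v),\\
        |\beta|<\min\{1,p-1\}, & \text{if }t\in\Lambda(v).
    \end{cases}
$$
\end{cor}

\begin{proof}
By \eqref{e:duality}, it is enough to treat $p\geq2$. Let $w(\zeta)=|\zeta-t|^\beta$. Since $w\in A_p$ is necessary, we may assume that $-1<\beta<p-1$. If $t\notin\Lambda(v)$, then $\Sigma(v)$ has positive distance from $t$. Both $P[w]$ and $P[w^*]$ are then bounded on $\Sigma(v)$, and Theorem~\ref{thm:main} applies.

Let $t\in\Lambda(v)$. If $|\beta|<1$, then $w\in A_2$, and $w\circ v\in A_2\subset A_p$ by the Helson--Szeg\H{o} theorem. If $\beta\geq1$, we use Jensen's inequality in the form
$$
    P[w^*](rt)^{p-1}\geq\exp\bigl(-P[\log w](rt)\bigr)=(1-r)^{-\beta}.
$$
Together with Fatou's lemma, it gives
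$$
    Q_pw(rt)\geq(1-r)^{1-\beta}\int_\T\frac{|\zeta-t|^\beta}{|\zeta-rt|^2}\,dm(\zeta)\to\infty
    \qquad\text{as }r\to1^-.
$$
As $[0,t[\,\subset\Sigma(v)$, Theorem~\ref{thm:main} shows that $w\circ v\notin A_p$.
\end{proof}

\begin{exam}\label{ex:covering}
Let $E\subset\D$ have no accumulation point in $\D$, and let $v\colon\D\to\D\setminus E$ be a universal covering map. Its radial limits lie in $\T\cup E$, and each point of the countable set $E$ is a radial limit only on a null set. Hence $v$ is inner, and $S(v)=E$. In particular, every closed subset of $\T$ occurs as $\Lambda(v)$.

(i) If $E$ accumulates at every point of $\T$, then $\Sigma(v)=\D$. For this single function $v$, we therefore have $w\circ v\in A_p$ if and only if $Q_pw$ is bounded in $\D$. Thus the weights whose compositions with all inner functions lie in $A_p$ are exactly the invariant $A_p$ weights.

(ii) Let $E=\{s_n\}$, where $s_n\to1$ and $1-|s_n|\leq|1-s_n|^2$. Take $p=4$ and $w(\zeta)=|1-\zeta|^2\in A_4$. For $s\in E$,
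$$
    P[w](s)=|1-s|^2+1-|s|^2\leq3|1-s|^2.
$$
Also $w^*(\zeta)\leq2\Re\,(1-\zeta)^{-2/3}$, so $P[w^*](s)\leq2|1-s|^{-2/3}$. Hence $Q_4w\leq24$ on $S(v)$, although $w\circ v\notin A_4$ by Corollary~\ref{cor:power}. One cannot, therefore, replace $\Sigma(v)$ by $S(v)$ in condition (iii) of Theorem~\ref{thm:main}.
\end{exam}

\section{About one-component inner functions}\label{sec:one-component}

We next determine the inner functions that preserve a whole Muckenhoupt class. The endpoint classes $A_1$ and $A_\infty$ are included.

\begin{thm}\label{thm:one-component}
Let $v$ be an inner function, and let $1\leq p\leq\infty$, $p\neq2$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w\circ v\in A_p$ for every $w\in A_p$;
\item $|v-t|\in A_\infty$ for every $t\in\T$;
\item $v$ is one-component.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (iii). By \eqref{e:IU}, Lemma~\ref{lem:dichotomy} applies with a compact disk $X\subset\D$ centered at the origin. The kernels $P_y$, $y\in X$, are uniformly bounded, so alternative (a) implies an estimate of the form (b) with $J=\T$. Thus there is a constant $C$ such that to each arc $I$ there corresponds an arc $J$ with
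\begin{equation}\label{e:domination}
    (F\circ v)_I\leq CF_J\qquad\text{for all }F\geq0.
\end{equation}
This gives (i) for $1<p<\infty$, and hence for $p=\infty$. The latter case contains (ii). Taking for $F$ the indicator function of $\{w<\essinf_Jw\}$, we see that $\essinf_Iw\circ v\geq\essinf_Jw$. Therefore \eqref{e:domination} gives (i) for $p=1$ as well.

If (iii) fails, then there is a point $t\in\Lambda(v)$. Put $w(\zeta)=|\zeta-t|$. By Corollary~\ref{cor:power}, $w\circ v\notin A_\infty$. Hence (ii) fails, and so does (i) for $2<p\leq\infty$, since $w\in A_p$ in this range. For $1<p<2$, we have $w^{1-p}\in A_p$, but $w^{1-p}\circ v\notin A_p$ by the same corollary. In particular, the $A_1$ weight $w^{-1/2}$ satisfies $w^{-1/2}\circ v\notin A_{3/2}$, which settles $p=1$.
\end{proof}

For Blaschke products with positive zeros, the condition can be read off from the zeros. One-component functions are characterized in terms of their zeros and singular measures in \cite{NR}; in the present case a short direct argument is available.

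\begin{cor}\label{cor:Blaschke}
Let $B$ be given by \eqref{e:B}, and let $1\leq p\leq\infty$, $p\neq2$. Then $w\circ B\in A_p$ for every $w\in A_p$ if and only if
\begin{equation}\label{e:zeros}
    \inf_{0<y<1}\ \sum_{k=1}^\infty\min\left\{\frac{1-r_k}y,\frac y{1-r_k}\right\}>0.
\end{equation}
\end{cor}

\begin{proof}
Let $M=\sup_{r_1\leq x<1}|B(x)|$. The $n$th partial product has $n-1$ critical points in $\D$, and by Rolle's theorem all of them lie in $[r_1,r_n]$. By Hurwitz's theorem, the critical points of $B$ lie in $[r_1,1[$. Since $B$ is continuous on $\overline\D\setminus\{1\}$ and unimodular on $\T\setminus\{1\}$, an asymptotic value in $\D$ can arise only along a path that ends at $1$. By Lindel\"of's theorem, it is then the radial limit at $1$, and so it equals $0$. Hence $S(B)\subset[-M,M]$. Conversely, the maximum of $|B|$ between two consecutive distinct zeros is attained at a critical point. Thus $\sup_{s\in S(B)}|s|=M$, and $B$ is one-component if and only if $M<1$, or equivalently, $\sup_{0<x<1}|B(x)|<1$.

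For $0<x<1$, we have $|B(x)|^2=\prod_k(1-\epsilon_k)$, where
$$
    \epsilon_k=\frac{(1-x^2)(1-r_k^2)}{(1-xr_k)^2},
$$
and so $1-\sum_k\epsilon_k\leq|B(x)|^2\leq\exp(-\sum_k\epsilon_k)$. With $y=1-x$, the number $1-xr_k$ lies between $\max\{y,1-r_k\}$ and twice this maximum. Therefore $\epsilon_k$ is comparable, with absolute constants, to the $k$th term in \eqref{e:zeros}. It follows that $M<1$ is equivalent to \eqref{e:zeros}, and Theorem~\ref{thm:one-component} applies.
\end{proof}

Under \eqref{e:GS}, the largest term of the sum in \eqref{e:zeros} is already bounded below. The next example shows that \eqref{e:GS} is not necessary.

\begin{exam}\label{ex:clusters}
For each $n\geq1$, choose $4^n$ distinct zeros $r$ with $2^{-n^2}\leq1-r<2^{1-n^2}$. The Blaschke condition holds. If $2^{-n^2}\leq y\leq2^{-(n-1)^2}$, then each zero of the $n$th group contributes at least $2^{1-2n}$ to the sum in \eqref{e:zeros}, so the sum is at least $2$. Hence $B$ preserves every class $A_p$. However, the quotient in \eqref{e:GS} is at most $4^{-n}$ when we pass from the $n$th group to the next.
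\end{exam}

\section{Spectra of Toeplitz operators}\label{sec:Toeplitz}

For a complex-valued $a\in L^\infty(\T)$, the Toeplitz operator on $H^p$ is $T_af=R(af)$, and $\spec_pT_a$ denotes its spectrum. Its adjoint is identified with $T_{\bar a}$ on $H^{p'}$. We use two classical facts; see \cite{Simonenko} and \cite[Chapters~2 and~5]{BS}. First, if $T_a$ is Fredholm, then $1/a\in L^\infty(\T)$. Second, if $|a|=1$ a.e., then $T_a$ is invertible on $H^p$ if and only if
\begin{equation}\label{e:factorization}
    a=\bar h/h,\qquad h\in H^p,\quad 1/h\in H^{p'},\quad|h|^p\in A_p,
\end{equation}
for some $h$, and in this case $T_a^{-1}f=hR(f/\bar h)$. It follows that
\begin{equation}\label{e:inverse-norm}
    \norm{T_a^{-1}}\leq N_p(|h|^p)\leq N_p(1)\norm{T_a^{-1}}.
\end{equation}
The first inequality is clear from the formula for the inverse. The second holds because $T_a(hRf)=R(\bar hf)$ for every trigonometric polynomial $f$.

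General symbols reduce to unimodular ones. If $a,1/a\in L^\infty(\T)$, let $g$ be an outer function with $|g|^2=|a|$. For every inner function $\theta$,
\begin{equation}\label{e:reduction}
    T_{a\circ\theta}=T_{\overline{g\circ\theta}}\;T_{(a/|a|)\circ\theta}\;T_{g\circ\theta}.
\end{equation}
The first and last factors are invertible, and they and their inverses are bounded independently of $\theta$.

\begin{lem}\label{lem:factor}
Let $a$ satisfy \eqref{e:factorization}, and let $\theta$ be inner. Then $T_{a\circ\theta}$ is injective and has dense range in $H^p$. It is invertible if and only if $|h|^p\circ\theta\in A_p$.
\end{lem}

\begin{proof}
Put $G=h\circ\theta$, so that $G\in H^p$, $1/G\in H^{p'}$, and $a\circ\theta=\bar G/G$. If $T_{a\circ\theta}f=0$, then $\bar Gf/G=\bar g$ for some $g\in H^p_0$. Thus $f/G\in H^1$ is the complex conjugate of $g/G\in H^1_0$, and $f=0$. The same argument with $1/G$ and $p'$ in place of $G$ and $p$ shows that the adjoint is injective.

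If $|G|^p\in A_p$, then $T_{a\circ\theta}$ is invertible by \eqref{e:factorization}. Conversely, if it is invertible, then $\bar G/G=\bar G_1/G_1$ with $G_1$ as in \eqref{e:factorization}. The function $G_1/G\in H^1$ is real on $\T$, so it is constant, and $|G|^p\in A_p$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $|a|=1$ a.e., and let $v$ be inner. Suppose that $T_{a\circ v}$ is invertible on $H^p$, or that it is Fredholm and $v$ is not a finite Blaschke product. Then $T_a$ is invertible on $H^p$.
\end{lem}

\begin{proof}
Put $s=v(0)$, $\theta=\phi_{-s}\circ v$, and $b=a\circ\phi_s$. Then $\theta(0)=0$ and $a\circ v=b\circ\theta$. Let $\mathcal K$ be the space of those $k\in H^\infty$ for which $\theta\bar k\in H^\infty_0$. It contains the constants and the reproducing kernels of $H^2\ominus\theta H^2$, so it has infinite dimension unless $v$ is a finite Blaschke product. By Lemma~\ref{lem:intertwining},
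$$
    T_{b\circ\theta}\bigl(k\,(f\circ\theta)\bigr)=k\,\bigl((T_bf)\circ\theta\bigr),
    \qquad f\in H^p,\ k\in\mathcal K.
$$
If $T_bf=0$ for some $f\neq0$, then $\dim\ker T_{b\circ\theta}\geq\dim\mathcal K$, which contradicts either hypothesis. Thus $T_b$ is injective. The same argument on $H^{p'}$ shows that its adjoint is injective.

Now take $k=1$. The map $f\mapsto f\circ\theta$ is an isometry, and a Fredholm operator maps closed subspaces onto closed subspaces, so $T_b$ has closed range. Hence $T_b$ is invertible. Since $a=b\circ\phi_{-s}$, Lemma~\ref{lem:factor} and \eqref{e:automorphism} show that $T_a$ is invertible.
\end{proof}

A family of operators is called uniformly invertible if its members are invertible and the norms of the inverses are bounded.

\begin{thm}\label{thm:Toeplitz}
Let $1<p<\infty$, $a\in L^\infty(\T)$, and let $v$ be an inner function. The following statements about operators on $H^p$ are equivalent:
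\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_{a\circ v}$ is invertible;
\item the operators $T_{a\circ\phi_s}$, $s\in S(v)\cup\{0\}$, are uniformly invertible;
\item the operators $T_{a\circ\phi_z}$, $z\in\Sigma(v)$, are uniformly invertible.
\end{enumerate}
If $v$ is not a finite Blaschke product, then they hold if and only if $T_{a\circ v}$ is Fredholm.
\end{thm}

\begin{proof}
The functions $a$ and $a\circ v$ have the same essential range, so each of the conditions implies that $1/a\in L^\infty(\T)$. By \eqref{e:reduction}, we may assume that $|a|=1$. Each condition also implies that $T_a$ is invertible, either because $\phi_0$ is the identity or by Lemma~\ref{lem:descent}. Choose $h$ as in \eqref{e:factorization}, and let $w=|h|^p$.

By Lemma~\ref{lem:factor}, $T_{a\circ v}$ is Fredholm if and only if it is invertible, and this happens exactly when $w\circ v\in A_p$. By the same lemma and \eqref{e:automorphism}, every $T_{a\circ\phi_z}$ is invertible. According to \eqref{e:inverse-norm}, the norm of its inverse is comparable to $N_p(w\circ\phi_z)$, with constants depending only on $p$. Thus (i), (ii), and (iii) are equivalent to conditions (i), (ii), and (iv) of Theorem~\ref{thm:main}, respectively.
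\end{proof}

In particular, $\spec_pT_{a\circ v}$ contains $\spec_pT_a$ and depends on $v$ only through the set $S(v)$.

\begin{cor}\label{cor:spectrum}
Let $1<p<\infty$, $p\neq2$. An inner function $v$ satisfies $\spec_pT_{a\circ v}=\spec_pT_a$ for every $a\in L^\infty(\T)$ if and only if it is one-component.
\end{cor}

\begin{proof}
Every $w\in A_p$ has the form $|h|^p$ for an outer function $h\in H^p$ with $1/h\in H^{p'}$. By \eqref{e:reduction} and Lemma~\ref{lem:factor}, the inclusion $\spec_pT_{a\circ v}\subset\spec_pT_a$ therefore holds for all $a$ if and only if composition with $v$ preserves $A_p$. Now apply Theorem~\ref{thm:one-component}.
\end{proof}

We finish with piecewise continuous symbols, that is, bounded functions that have one-sided limits $a(t^\pm)=\lim_{x\to0^\pm}a(te^{ix})$ at every $t\in\T$. For these, $\spec_pT_a$ is given by the theorem of Widom and of Gohberg and Krupnik; see \cite[Chapter~5]{BS}. It consists of the closed curve obtained from $a$ by filling each jump with a circular arc that depends on $p$, together with the points around which this curve has nonzero winding number. For $\alpha,\beta\in\C$, define
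$$
    \mathcal L_p(\alpha,\beta)=\{\alpha,\beta\}\cup
    \left\{\lambda\in\C\setminus\{\alpha,\beta\}:
    \left|\Arg\frac{\beta-\lambda}{\alpha-\lambda}\right|\geq\frac{2\pi}{\max\{p,p'\}}\right\},
$$
where $\Arg$ takes values in $]-\pi,\pi]$. If $\alpha\neq\beta$, this is a closed lens bounded by two circular arcs, which degenerates to a segment when $p=2$.

\begin{thm}\label{thm:PC}
Let $1<p<\infty$, let $a$ be piecewise continuous, and let $v$ be an inner function. Then
$$
    \spec_pT_{a\circ v}=\spec_pT_a\ \cup\bigcup_{t\in\Lambda(v)}\mathcal L_p\bigl(a(t^-),a(t^+)\bigr).
$$
If $v$ is not a finite Blaschke product, then this set is also the essential spectrum of $T_{a\circ v}$.
\end{thm}

\begin{proof}
The last assertion and the inclusion $\spec_pT_a\subset\spec_pT_{a\circ v}$ follow from Theorem~\ref{thm:Toeplitz}. By passing to adjoints, we may assume that $p\geq2$. After replacing $a$ by $a-\lambda$, it remains to prove the following: If $T_a$ is invertible, then $T_{a\circ v}$ is invertible if and only if
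\begin{equation}\label{e:angle}
    \left|\Arg\frac{a(t^+)}{a(t^-)}\right|<\frac{2\pi}p\qquad\text{for every }t\in\Lambda(v).
\end{equation}
By \eqref{e:reduction}, we may also assume that $|a|=1$.

Suppose that $T_{a\circ v}$ is invertible, and let $t\in\Lambda(v)$. By Theorem~\ref{thm:Toeplitz}, the operators $T_{a\circ\phi_{rt}}$, $0\leq r<1$, are uniformly invertible. As $r\to1^-$, their symbols converge boundedly a.e.\ to the function $b$ that equals $a(t^\pm)$ on the semicircle $\pm\Im(\bar t\zeta)>0$. The operators and their adjoints therefore converge strongly to $T_b$ and its adjoint. Both limits are bounded below, so $T_b$ is invertible, and $b=\bar h_1/h_1$ with $h_1$ as in \eqref{e:factorization}. Put
$$
    \kappa=\frac12\Arg\frac{a(t^+)}{a(t^-)},\qquad
    h_2(z)=\left(\frac{t-z}{t+z}\right)^{\kappa/\pi}.
$$
Then $\bar h_2/h_2=e^{\pm i\kappa}$ on the two semicircles, so $b$ is a constant multiple of $\bar h_2/h_2$. Since $|\kappa|\leq\pi/2$, we have $1/h_2\in H^q$ for every $q<2$. The reverse H\"older inequality for $A_p$ weights gives $h_1\in H^q$ for some $q>2$. Hence $h_1/h_2\in H^1$. Its boundary values lie on a line through the origin, so it is constant. Thus $h_2\in H^p$, which means that $p|\kappa|<\pi$. This is \eqref{e:angle}.

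Conversely, assume \eqref{e:angle}. Choose $h$ as in \eqref{e:factorization}, and let $w=|h|^p$. By Lemma~\ref{lem:factor} and Theorem~\ref{thm:main}, we have to show that $Q_pw$ is bounded on $\Sigma(v)$. Since $Q_pw$ is continuous in $\D$ and $\T\cap\overline{\Sigma(v)}=\Lambda(v)$, it suffices by compactness to bound it near each $t\in\Lambda(v)$.

By \eqref{e:angle}, there are an open arc $I\ni t$, a constant $\gamma\in\T$, and a real-valued $\psi\in L^\infty(\T)$ with $\norm{\psi}_\infty<\pi/p$ such that $a=\gamma e^{i\psi}$ on $I$. Define
$$
    h_0(z)=\exp\left(-\frac i2\int_\T\frac{\zeta+z}{\zeta-z}\,\psi(\zeta)\,dm(\zeta)\right),
$$
so that $\bar h_0/h_0=e^{i\psi}$ on $\T$. We use Zygmund's sector argument \cite{Zygmund}. For real $q$ with $|q|\leq p$, the argument of $h_0^q$ is at most $p\norm{\psi}_\infty/2<\pi/2$ in absolute value, and hence $|h_0|^q\leq C\Re h_0^q$ in $\D$. It follows that $h_0^q\in H^1$ and
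$$
    P[|h_0|^q](z)\leq C|h_0(z)|^q,\qquad z\in\D.
$$
In particular, $h_0,1/h_0\in H^p$. Taking $q=p$ and $q=-p'$, we see that the weight $w_0=|h_0|^p$ satisfies $\sup_\D Q_pw_0<\infty$.

The functions $h/h_0$ and $h_0/h$ belong to $H^1$, and on $I$ each of them takes its values in a line through the origin. By the reflection principle for $H^1$, both continue analytically across $I$. Thus $w$ and $w_0$ are comparable on a smaller open arc containing $t$. For $z\in\D$ close to $t$, the rest of the circle contributes $O(1-|z|)$ to $P[w](z)$, and so
$$
    P[w](z)\leq C\bigl(P[w_0](z)+1-|z|\bigr)\leq C'P[w_0](z),
$$
where the last step is Harnack's inequality. The same reasoning applies to $w^*$ and $w_0^*$. Hence $Q_pw$ is bounded near $t$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aleksandrov}
A.~B. Aleksandrov.
Embedding theorems for coinvariant subspaces of the shift operator. II.
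\emph{Zap. Nauchn. Sem. POMI}, 262:5--48, 1999.

\bibitem{BG}
A.~B\"ottcher and S.~M. Grudsky.
On the composition of Muckenhoupt weights and inner functions.
\emph{J. London Math. Soc. (2)}, 58:172--184, 1998.

\bibitem{BS}
A.~B\"ottcher and B.~Silbermann.
\emph{Analysis of Toeplitz Operators}.
Springer, Berlin, second edition, 2006.

\bibitem{CMR}
J.~A. Cima, A.~L. Matheson, and W.~T. Ross.
\emph{The Cauchy Transform}.
American Mathematical Society, Providence, RI, 2006.

\bibitem{Cohn}
W.~S. Cohn.
Carleson measures for functions orthogonal to invariant subspaces.
\emph{Pacific J. Math.}, 103:347--364, 1982.

\bibitem{Cowen}
C.~C. Cowen.
On equivalence of Toeplitz operators.
\emph{J. Operator Theory}, 7:167--172, 1982.

\bibitem{Garnett}
J.~B. Garnett.
\emph{Bounded Analytic Functions}.
Springer, New York, revised first edition, 2007.

\bibitem{GS-2008}
S.~Grudsky and E.~Shargorodsky.
Spectra of Toeplitz operators and compositions of Muckenhoupt weights with Blaschke products.
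\emph{Integral Equations Operator Theory}, 61:63--75, 2008.

\bibitem{GS-2013}
S.~Grudsky and E.~Shargorodsky.
Applications of Blaschke products to the spectral theory of Toeplitz operators.
In \emph{Blaschke Products and Their Applications}, volume~65 of \emph{Fields Inst. Commun.}, pages 1--30. Springer, New York, 2013.

\bibitem{HS}
H.~Helson and G.~Szeg\H{o}.
A problem in prediction theory.
\emph{Ann. Mat. Pura Appl. (4)}, 51:107--138, 1960.

\bibitem{HMW}
R.~Hunt, B.~Muckenhoupt, and R.~Wheeden.
Weighted norm inequalities for the conjugate function and Hilbert transform.
\emph{Trans. Amer. Math. Soc.}, 176:227--251, 1973.

\bibitem{Isralowitz}
J.~Isralowitz.
Invertible Toeplitz products, weighted norm inequalities, and $A_p$ weights.
arXiv:1109.0306, 2011.

\bibitem{IU}
O.~Ivrii and M.~Urba\'nski.
Inner functions, composition operators, symbolic dynamics and thermodynamic formalism.
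arXiv:2308.16063, 2023.

\bibitem{Littlewood}
J.~E. Littlewood.
On inequalities in the theory of functions.
\emph{Proc. London Math. Soc. (2)}, 23:481--519, 1925.

\bibitem{Looi}
S.~Looi.
Bounded symbols and one-component geometry.
arXiv:2610.31382, 2026.

\bibitem{Lowner}
K.~L\"owner.
Untersuchungen \"uber schlichte konforme Abbildungen des Einheitskreises. I.
\emph{Math. Ann.}, 89:103--121, 1923.

\bibitem{Ma}
P.~Ma.
Bounded symbols and one-component inner functions.
arXiv:2610.28417, 2026.

\bibitem{NR}
A.~Nicolau and A.~Reijonen.
A characterization of one-component inner functions.
arXiv:2001.05188, 2020.

\bibitem{Nordgren}
E.~A. Nordgren.
Composition operators.
\emph{Canad. J. Math.}, 20:442--449, 1968.

\bibitem{Pommerenke}
Ch. Pommerenke.
\emph{Boundary Behaviour of Conformal Maps}.
Springer, Berlin, 1992.

\bibitem{Simonenko}
I.~B. Simonenko.
Some general questions in the theory of the Riemann boundary problem.
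\emph{Math. USSR Izv.}, 2:1091--1099, 1968.

\bibitem{TVZ}
S.~Treil, A.~Volberg, and D.~Zheng.
Hilbert transform, Toeplitz operators and Hankel operators, and invariant $A_\infty$ weights.
\emph{Rev. Mat. Iberoamericana}, 13:319--360, 1997.

\bibitem{Zygmund}
A.~Zygmund.
Sur les fonctions conjugu\'ees.
\emph{Fund. Math.}, 13:284--303, 1929.

\end{thebibliography}

\end{document}
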